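# A short elementary proof that maps with small Procrustes distance are nearly conformal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lipman, Al-Aifari and Daubechies proved that an area-preserving map between disk-type surfaces, with bounded derivatives and continuous Procrustes distance at most $\varepsilon$, is uniformly within $O(\varepsilon^{1/4})$ of a conformal map. Their proof relies on the solution theory of the Beltrami equation. We give a short self-contained proof based on one integration by parts, one length–area estimate and the Cauchy–Pompeiu formula. It gives the better rate $O(\varepsilon^{1/3})$.

## 1. The theorem

Let $\mathbb D$ be the open unit disk. Let $S,S'\subset\mathbb R^3$ be compact smooth surfaces of disk type, with the induced metrics. Let $\Psi:S\to\overline{\mathbb D}$ and $\Psi':S'\to\overline{\mathbb D}$ be uniformizing maps, that is, homeomorphisms that are conformal diffeomorphisms in the interior. We use them to orient the surfaces. For $F:S\to S'$ put
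$$
d_P(S,S';F)=\inf_R\|F-R\|_{L^2(S)},
$$
where $R$ ranges over the Euclidean isometries of $\mathbb R^3$.

As in [1], $S$ satisfies the *$(\sigma,\theta)$-cone condition* if, for every $x\in S$, the map $\exp_x$ is defined and injective on some sector of $T_xS$ with vertex $0$, radius $\sigma$ and angle $\theta$.

**Theorem.** *Let $S$ have Gauss curvature at most $\kappa$, where $\kappa>0$, and satisfy the $(\sigma,\theta)$-cone condition. Let $F:S\to S'\subset\mathbb R^3$ be an area-preserving, orientation-preserving diffeomorphism with $\|dF\|\le M$ and $\|\nabla^2F\|\le M$. Let $m$ be the Möbius automorphism of the disk for which*
$$
f=m\circ\Psi'\circ F\circ\Psi^{-1}
$$
*fixes $0$ and $1$. If $\varepsilon>0$ and $d_P(S,S';F)\le\varepsilon$, then*
$$
\max_{z\in\overline{\mathbb D}}|f(z)-z|\le C\varepsilon^{1/3}.
$$

Throughout, $C$ denotes positive constants depending only on $\kappa,\sigma,\theta,M$. The second differential $\nabla^2F$ is the Hessian of $F$ as an $\mathbb R^3$-valued function on $S$. Section 5 compares these conventions with those of [1].

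Since $|f(z)-z|\le2$ always, the theorem implies the bound $C\varepsilon^{1/4}$ for all $\varepsilon>0$. That bound is the main theorem of Lipman, Al-Aifari and Daubechies [1, Theorem 3.10].

### Previous work

The proof in [1] is the only one I know, and $1/4$ is the best exponent I have found in the literature. That proof has two parts.

1. It bounds the conformal distortion of $F$ by $1+O(\varepsilon^{1/4})$. This uses a quoted comparison of geodesic and Euclidean distances, a lemma on difference quotients, a lemma on areas, and two successive interpolation arguments [1, Lemmas 3.1, 3.2, 3.4 and Theorem 3.5].
2. It extends $f$ to the plane by reflection. It then invokes the measurable Riemann mapping theorem and a quantitative theorem on the dependence of solutions on the Beltrami coefficient, taken from the proof of [2, Proposition 4.36]. This is the Ahlfors–Bers theory [3], which rests on the Calderón–Zygmund inequality.

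The conclusion of the second part is classical: a normalized $K$-quasiconformal self-map of the disk is within $O(K-1)$ of the identity (see [3, 4]). Another route to such estimates is the distortion inequality for cross-ratios, whose proof uses elliptic functions and the modular function (see [5, Chapter III] and [6, Appendix A]).

### What is new

The contribution is the proof, together with the exponent $1/3$.

- The first part is replaced by one integration by parts (Lemma 1).
- The Beltrami theory is replaced by an elementary bound for $\int|Df(z)|/|z-w|\,dA(z)$ (Lemma 2). This bound lets us estimate the Cauchy–Pompeiu integral by taking absolute values (Lemma 3).

No result from [1] or from quasiconformal theory is used. Beyond calculus, we need only Sturm comparison, the Cauchy–Pompeiu formula, the Schwarz lemma and the maximum principle.

Several ideas are borrowed. The differential inequality in Lemma 2 is a form of the one in Morrey's proof of Hölder continuity [7]. The Cauchy–Pompeiu formula is combined with area estimates by Dyn'kin [8] and in Bishop's notes [9]. Formula (7) is an instance of the Bers–Vekua similarity principle [10]. The exponent $1/3$ is the one predicted by Gagliardo–Nirenberg interpolation [11].

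## 2. The distortion of $F$

**Lemma 1.** *Under the hypotheses of the theorem, $\|dF\|\le1+C\varepsilon^{1/3}$ on $S$.*

*Proof.* Put $r=\varepsilon^{1/3}$. Since $\|dF\|\le M$, we may assume $r\le\min(1,\sigma,\kappa^{-1/2})$. Fix $x\in S$.

We first make a cutoff function. In geodesic polar coordinates on the sector at $x$, the metric is $dt^2+j^2d\phi^2$. Here $j_{tt}+Gj=0$, where $G\le\kappa$ is the Gauss curvature, and $j=0$, $j_t=1$ at $t=0$. Sturm comparison gives
$$
j\ge\kappa^{-1/2}\sin(\kappa^{1/2}t)\ge t/2\qquad(0\le t\le r).
$$
So on the open sector of radius $r$, the map $\exp_x$ is a diffeomorphism onto its image, and it shrinks lengths and areas by a factor of at most $2$. Take a fixed bump function with compact support in the open sector of radius $1$ and angle $\theta$. Rescale it to radius $r$ and transfer it by $\exp_x$. This gives a smooth function $\chi$, compactly supported in the interior of $S$, with
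$$
0\le\chi\le1,\qquad|\nabla\chi|\le C/r,\qquad\|\chi\|_2\ge r/C.
$$
Every point of its support is joined to $x$ by a geodesic of length at most $r$.

Choose an isometry $R$ with $\|F-R\|_2\le2r^3$. For a unit vector $e\in\mathbb R^3$, consider the functions $u=e\cdot F$ and $v=e\cdot R$ on $S$. They satisfy
$$
|\nabla u|\le M,\qquad\|\nabla^2u\|\le M,\qquad|\nabla v|\le1,\qquad\|u-v\|_2\le2r^3.
$$
Suppose that $\tau=|\nabla u(x)|-1-Mr$ is positive. On the support of $\chi$ we then have $|\nabla u|\ge1+\tau$, and hence
$$
\nabla u\cdot\nabla(u-v)\ge|\nabla u|\,(|\nabla u|-1)\ge\tau.
$$
Multiply by $\chi^2$, integrate by parts and apply Cauchy–Schwarz:
$$
\tau\|\chi\|_2^2\le-\int_S(u-v)\,\chi\,\bigl(\chi\Delta u+2\nabla\chi\cdot\nabla u\bigr)\le2r^3\,\|\chi\|_2\,\frac Cr .
$$
Thus $\tau\le Cr$. So, whatever the sign of $\tau$, we have $|\nabla u(x)|\le1+Cr$. Take the supremum over $e$. ∎

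## 3. A length–area estimate

Call a homeomorphism $f$ of $\overline{\mathbb D}$ a *$K$-map* if it restricts to an orientation-preserving $C^1$ diffeomorphism of $\mathbb D$ and the singular values $s_1\ge s_2$ of $Df$ satisfy $s_1\le Ks_2$ throughout $\mathbb D$. The inverse of a $K$-map is a $K$-map. Writing $|Df|=s_1$ and $J=s_1s_2$, we have
$$
|Df|^2\le KJ,\qquad\frac{|Df|}{J}=|D(f^{-1})|\circ f,\qquad|f_{\bar z}|=\frac{s_1-s_2}{2}\le\frac{K-1}{2K}\,|Df|.\tag{1}
$$

**Lemma 2.** *For every $K$-map $f$ and every $w\in\mathbb C$,*
$$
\int_{\mathbb D}\frac{|Df(z)|}{|z-w|}\,dA(z)\le\pi^3K
\qquad\text{and}\qquad
\int_{\mathbb D}\frac{|Df|}{|f|}\,dA\le\pi^3K.
$$

*Proof.* Let $r>0$ range over the interval on which $\gamma_r=\mathbb D\cap\{|z-w|=r\}$ is nonempty. Each $\gamma_r$ is a circle or an arc. Put
$$
\ell(r)=\int_{\gamma_r}|Df|\,ds,\qquad a(r)=\frac1\pi\int_{\mathbb D\cap\{|z-w|<r\}}J\,dA.
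$$
The function $a$ is absolutely continuous, takes values in $(0,1)$, and increases from $0$ to $1$. By Cauchy–Schwarz and (1), for almost every $r$,
$$
\ell^2\le2\pi r\,K\int_{\gamma_r}J\,ds=2\pi^2K\,r\,a'.\tag{2}
$$

For such $r$, the curve $f(\gamma_r)$ has length at most $\ell$. It therefore lies in the closed disk $B$ of radius $\ell/2$ about its midpoint. The curve separates $\mathbb D$ into two open sets, of areas $\pi a$ and $\pi(1-a)$. The set $\mathbb D\setminus B$, a difference of two round disks, is connected or empty. So it lies in one of these two open sets, and the other lies in $B$. Hence
$$
a(1-a)\le\min(a,1-a)\le\ell^2/4.\tag{3}
$$
By polar coordinates, (2) and (3),
$$
\int_{\mathbb D}\frac{|Df|}{|z-w|}\,dA=\int\frac{\ell}{r}\,dr\le2\pi^2K\int\frac{a'}{\ell}\,dr\le\pi^2K\int_0^1\frac{da}{\sqrt{a(1-a)}}=\pi^3K.
$$

By (1), the substitution $\zeta=f(z)$ turns the second integral of the lemma into $\int_{\mathbb D}|D(f^{-1})(\zeta)|/|\zeta|\,dA(\zeta)$. This is the first integral for $f^{-1}$ with $w=0$. ∎

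## 4. Closeness to the identity

We recall the Cauchy–Pompeiu formula. Let $\varphi$ be bounded and continuous on $\overline{\mathbb D}\setminus\{0\}$ and $C^1$ on $\mathbb D\setminus\{0\}$, with $\varphi_{\bar z}\in L^1(\mathbb D)$. Put
$$
H\varphi(w)=\frac1{2\pi}\int_{|z|=1}\varphi(z)\,\frac{z}{z-w}\,|dz|,\qquad
T\varphi(w)=\frac1\pi\int_{\mathbb D}\frac{\varphi_{\bar z}(z)}{w-z}\,dA(z).
$$
The Cauchy integral $H\varphi$ is holomorphic off the unit circle, and
$$
H\varphi(w)+T\varphi(w)=\begin{cases}\varphi(w),&0<|w|<1,\\0,&|w|>1.\end{cases}\tag{4}
$$
This is the usual formula on the annulus $\rho<|z|<1-\rho$, in the limit $\rho\to0$.

**Lemma 3.** *If a $K$-map $f$ fixes $0$ and $1$, then $|f(z)-z|\le9\pi^2(K-1)$ on $\overline{\mathbb D}$.*

*Proof.* Put $\delta=\pi^2(K-1)/2$. We must show that $|f(z)-z|\le18\delta$. Since $|f(z)-z|\le2$, we may assume $\delta\le1/8$. By (1) and Lemma 2, for all $w\in\mathbb C$,
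$$
\frac1\pi\int_{\mathbb D}\frac{|f_{\bar z}|}{|z-w|}\,dA\le\delta,\qquad\frac1\pi\int_{\mathbb D}\frac{|f_{\bar z}|}{|f|}\,dA\le\delta.\tag{5}
$$
In particular $f_{\bar z}\in L^1(\mathbb D)$, and (4) gives $|f-Hf|\le\delta$ on $\mathbb D$ (at $0$ by continuity). The same holds for $f^{-1}$.

*Step 1: a lower bound for $|f|$.* The holomorphic function $h=H(f^{-1})$ satisfies $|h(0)|\le\delta$ and $|h-h(0)|\le1+2\delta$ on $\mathbb D$. The Schwarz lemma gives
$$
|f^{-1}(\zeta)|\le|h(\zeta)-h(0)|+2\delta\le(1+2\delta)|\zeta|+2\delta\le|\zeta|+\tfrac12.
$$
So $|f(z)|\ge|z|-\frac12$, and therefore
$$
|f(z)|+|z-w|\ge|w|-\tfrac12\qquad(z\in\mathbb D,\ w\in\mathbb C).\tag{6}
$$

*Step 2: the unit circle.* As $z\to0$,
$$
f(z)/z=f_z(0)+f_{\bar z}(0)\,\bar z/z+o(1),\qquad\text{where }|f_{\bar z}(0)|<|f_z(0)|.
$$
So near $0$ the nonvanishing function $f(z)/z$ stays in a closed disk that misses the origin. It therefore has winding number zero along circles about $0$, and it has a bounded continuous logarithm $g$ on $\overline{\mathbb D}\setminus\{0\}$. The derivative $g_{\bar z}=f_{\bar z}/f$ is integrable by (5), so (4) applies to $g$.

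For $|z|=1$ and $0<|w|<1$ we have
$$
\overline{g(z)}=-g(z),\qquad\overline{\left(\frac{z}{z-1/\bar w}\right)}=1-\frac{z}{z-w}.
$$
Hence $\overline{Hg(1/\bar w)}=Hg(w)-Hg(0)$. Using (4) at $w$ and at $1/\bar w$, we obtain
$$
g(w)-Hg(0)=Tg(w)-\overline{Tg(1/\bar w)}\qquad(0<|w|<1).\tag{7}
$$

For any $w$ with $|w|>\frac12$, the identity $\frac1{pq}=\frac1{p+q}\bigl(\frac1p+\frac1q\bigr)$, together with (6) and (5), gives
$$
|Tg(w)|\le\frac1\pi\int_{\mathbb D}\frac{|f_{\bar z}|}{|f|\,|z-w|}\,dA\le\frac{2\delta}{|w|-\frac12}.
$$
Letting $|w|\uparrow1$ in (7), we find $|g-Hg(0)|\le8\delta$ on the unit circle. There $g$ is purely imaginary, and $e^{g(1)}=1$. So
$$
|f(z)-z|=|e^{g(z)}-e^{g(1)}|\le|g(z)-g(1)|\le16\delta\qquad(|z|=1).
$$

*Step 3: the interior.* The holomorphic function $Hf(z)-z$ is within $\delta$ of $f(z)-z$ on $\mathbb D$. By Step 2, its modulus has upper limit at most $17\delta$ at every boundary point. By the maximum principle it is bounded by $17\delta$ on $\mathbb D$. Hence $|f(z)-z|\le18\delta$. ∎

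**Proof of the theorem.** Let $L=\sup_S\|dF\|$. Since $F$ preserves area, the singular values of $dF$ have product $1$. So $1\le L\le M$, and their ratio is at most $L^2$. Composition with conformal maps does not change this ratio, so $f$ is an $L^2$-map, that is, a $K$-map with $K=L^2$. Lemmas 3 and 1 give
$$
\max_{\overline{\mathbb D}}|f(z)-z|\le9\pi^2(M+1)(L-1)\le C\varepsilon^{1/3}.\qquad∎
$$

## 5. Remarks on the statement

These remarks are not needed for the proof.

**Curvature and second differentials.** Our $\nabla^2F$ at $x$ is the second derivative of $F\circ\exp_x$ at $0$, as in the Taylor expansion in the proof of [1, Lemma 3.2]. With this convention we need no curvature bound or cone condition on $S'$.

One could instead read the hypotheses of [1] as bounding the absolute principal curvatures of both surfaces by $\kappa$, and the covariant differential $\nabla dF$ of the map between surfaces by $M$. The theorem covers this reading too. Indeed $\nabla^2F=\nabla dF+\mathrm{II}_{S'}(dF,dF)$, so our hypotheses hold with $\kappa^2$ and $M+\kappa M^2$ in place of $\kappa$ and $M$.

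Some extrinsic bound is necessary. Let $U$ be a plane disk of area $1$, and let $A(s,t)=(s,t+s)$. Let $\iota(s,t)=(s,\beta(t))$, where $\beta$ is an injective unit-speed plane spiral of diameter at most $\varepsilon$. The map $\iota A\iota^{-1}$ between the flat surfaces $\iota(U)$ and $\iota(AU)$ preserves area and moves each point by at most $\varepsilon$. Yet intrinsically it is the same shear for every $\varepsilon$.

**The constant.** In the arXiv statement of [1, Theorem 3.10], the last parameter of the constant is printed as $\mathcal S$. I read this as a misprint for $M$, since the proof uses [1, Theorem 3.5], whose constant depends on $M$. Dependence on $M$ cannot be avoided, as a twist of a flat disk supported in a thin annulus shows.

**Orientation-reversing maps.** Replacing $\Psi$ by $\overline\Psi$ shows that an orientation-reversing $F$ is within $C\varepsilon^{1/3}$ of an anticonformal map, in the same sense.

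**The exponent.** The exponent $1/3$ is optimal in Lemma 1. On a flat disk centered at $0$, take $F(z)=z\exp\bigl(ir\,\eta(|z|/r)\bigr)$, where $r$ is small and $\eta$ is a fixed nonzero bump function supported in $(\frac12,1)$. This map preserves area and has uniformly bounded first and second derivatives. It satisfies $\|F-\mathrm{id}\|_2=O(r^3)$, while $\sup\|dF\|-1$ is comparable to $r$. I do not claim that $1/3$ is optimal in the theorem itself.

## References

1. Y. Lipman, R. Al-Aifari, I. Daubechies, *The continuous Procrustes distance between two surfaces*, arXiv:1106.4588 (2011). Journal version: Comm. Pure Appl. Math. 66 (2013), 934–964. Numbering refers to the arXiv version.
2. Y. Imayoshi, M. Taniguchi, *An Introduction to Teichmüller Spaces*, Springer, 1992.
3. L. Ahlfors, L. Bers, *Riemann's mapping theorem for variable metrics*, Ann. of Math. 72 (1960), 385–404.
4. P. P. Belinskiĭ, *General Properties of Quasiconformal Mappings* (Russian), Nauka, Novosibirsk, 1974.
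5. L. Ahlfors, *Lectures on Quasiconformal Mappings*, 2nd ed., Amer. Math. Soc., 2006.
6. M. Shishikura, *Conformality of quasiconformal mappings at a point, revisited*, Ann. Acad. Sci. Fenn. Math. 43 (2018), 981–990.
7. C. B. Morrey, *On the solutions of quasi-linear elliptic partial differential equations*, Trans. Amer. Math. Soc. 43 (1938), 126–166.
8. E. Dyn'kin, *Estimates for asymptotically conformal mappings*, Ann. Acad. Sci. Fenn. Math. 22 (1997), 275–304.
9. C. J. Bishop, *Quasiconformal Mappings*, lecture notes, Stony Brook University.
10. I. N. Vekua, *Generalized Analytic Functions*, Pergamon, 1962.
11. L. Nirenberg, *On elliptic partial differential equations*, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115–162.
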